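# A short proof that degree-d Max 2-CSP is hard to approximate below d/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Manurangsi proved, assuming the Unique Games Conjecture (UGC), that Max 2-CSP of maximum degree $d$ is hard to approximate within $d/2-o(d)$. Minzer and Zheng removed the assumption. Both proofs first construct a PCP with a nearly optimal tradeoff between soundness and alphabet size. We show that no tradeoff is needed. The Lee–Manurangsi theorem follows directly from the UGC by a random lift, a spanning forest and one union bound. With one more elementary lemma, ordinary Label Cover can replace the UGC. The result has perfect completeness and gives the exact threshold $d/2$ for every $d\ge3$.

## 1. Introduction

A *2-CSP* $\Pi$ consists of a multigraph whose vertices are variables, a finite alphabet $\Sigma$, and a set of allowed label pairs for each edge. Its value $\mathrm{val}(\Pi)$ is the largest fraction of edges satisfied by one assignment. It is a *unique game* if the allowed pairs of each edge form a bijection of $\Sigma$. In *degree-$d$ Max 2-CSP*, each variable lies in at most $d$ constraints.

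### Previous results

The main theorem of Lee and Manurangsi is the following.

> **Theorem A** ([LM, Theorem 1]). Assume the UGC. For every $\varepsilon\in(0,1/2)$ and all sufficiently large $d$, degree-$d$ Max 2-CSP has no polynomial-time $(1/2-\varepsilon)d$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

They also gave a $(d+1)/2$-approximation, and proved hardness $d/3-o(d)$ without the UGC using Chan's PCP [Ch]. The earlier bound was $\Omega(d/\log d)$ [La]. Minzer and Zheng [MZ, Theorem 1.5] then proved Theorem A without the UGC. A proof of the UGC itself has recently been announced [OA]; we do not use it.

Both proofs of Theorem A subsample a hard instance, following Trevisan [Tr], and take a union bound over all assignments. To reach the constant $1/2$, this needs a starting instance with soundness $|\Sigma|^{-1+o(1)}$. Constructing that instance is the deep step:

- [LM] builds a dictatorship test from a near-Ramanujan graph. It analyses the test with the invariance principle [Mo] and a Gaussian noise-stability estimate, and applies the long-code reduction of [KKMO].
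- [MZ] builds a new PCP from a Grassmann test and analyses it with global hypercontractivity.

The recent hardness proof for $k$-dimensional matching in [HM] also obtains its gap $d/2$ by subsampling the Minzer–Zheng instances.

### What is new

We give an elementary degree reduction in which the required soundness does not depend on the alphabet.

> **Theorem 1.** For every $d\ge3$ and $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. For every fixed alphabet $\Sigma$, a randomized polynomial-time algorithm maps each bipartite 2-CSP $\Pi$ over $\Sigma$ to a 2-CSP $\Pi'$ on a simple $d$-regular graph, over an alphabet of constant size, such that:
>
> **(a)** always $\mathrm{val}(\Pi')\ge\mathrm{val}(\Pi)$;
>
> **(b)** if $\mathrm{val}(\Pi)\le\delta$, then $\mathrm{val}(\Pi')\le 2/d+\varepsilon$ with probability at least $3/4$.

It can be applied to either of two standard starting points.

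- **UGC** [Kh1]. For every $\delta>0$ there is $\Sigma$ such that it is NP-hard to distinguish bipartite unique games over $\Sigma$ of value at least $1-\delta$ from those of value at most $\delta$.
- **Label Cover theorem** [AS, ALMSS, Ra]. For every $\delta>0$ there is $\Sigma$ such that it is NP-hard to distinguish bipartite 2-CSPs over $\Sigma$ of value $1$ from those of value at most $\delta$.

We need no bound on $|\Sigma|$ in terms of $\delta$, and no assumption on degrees.

> **Corollary 2.** For every $d\ge3$ and $1\le\rho<d/2$, degree-$d$ Max 2-CSP has no polynomial-time $\rho$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

*Proof.* Choose $\varepsilon$ with $(1-\varepsilon)/\rho>2/d+\varepsilon$. Take $\delta$ from Theorem 1, decreased if necessary so that $\delta\le\varepsilon$. Given an instance of either problem above, apply the reduction and then the approximation algorithm. Accept if the resulting assignment satisfies more than a $2/d+\varepsilon$ fraction of the constraints. By (a), yes-instances are accepted. By (b), no-instances are rejected with probability at least $3/4$. ∎

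Theorem A therefore needs Theorem 1 only for unique games. That case is proved in Sections 2–4. Its only outside ingredient is the existence of $d$-regular graphs of arbitrarily large girth [ES]. It uses no dictatorship test, Fourier analysis, expander, degree balancing or pruning of high-degree vertices.

Section 5 proves Theorem 1 for all 2-CSPs. This makes Corollary 2 independent of the UGC, so it also gives [LM, Theorem 2] and [MZ, Theorem 1.5]. Unlike those results, it holds for every $d\ge3$ and for satisfiable instances. As in those papers, the reduction is randomized. We bypass their alphabet–soundness tradeoffs and do not reprove them.

(Starting from Label Cover, the error is one-sided. A deterministic approximation algorithm would then give $\mathsf{NP}\subseteq\mathsf{coRP}$, hence $\mathsf{PH}=\mathsf{NP}=\mathsf{ZPP}$. Since $\mathsf{BPP}\subseteq\mathsf{PH}$, this also covers the literal wording "unless NP = BPP" of [LM].)

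### Idea and credit

A $d$-regular graph on $n$ vertices has $dn/2$ edges, so we must show that the satisfied edges are not much more numerous than a forest. In a graph of large girth, small components of satisfied edges are trees. Large components are few, and in a unique game one label determines all the labels of a component. So the union bound needs to guess only a set of edges and very few labels. Its cost does not depend on the alphabet.

Random sparsification comes from [Tr] and was used for large-girth Label Cover in [DKR]. Random lifts are studied in [AL]. Our union bound follows the pattern of sample compression in learning theory [LW]. Testing one coordinate of a tuple while copying the others resembles smooth Label Cover [Kh2].

## 2. The construction

We may assume that $\Pi$ has no isolated vertices. Let $A$ be its set of *arcs*, meaning its edges taken in both directions. For an arc $r$ from $u$ to $v$, let $R_r\subseteq\Sigma^2$ be the allowed pairs (label of $u$, label of $v$).

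Fix an integer $g\ge\max\{3,\log_2|\Sigma|\}$ and a $d$-regular graph $B$ of girth at least $g$. Orient the edges of $B$ arbitrarily and give each a colour from $\{1,\dots,K\}$. The constant $K$ and the colouring are specified later. **For Theorem A, take $K=1$**, so that tuples are single arcs and colours can be ignored.

The instance $\Pi'$ has alphabet $\Sigma^K$. Its variables and constraints are indexed by
$$V=V(B)\times A^K\qquad\text{and}\qquad E=E(B)\times A^K .$$
Put $n=|V|$ and $m=|E|=dn/2$. Since $B$ and $K$ are fixed, both are polynomial in the size of $\Pi$.

Consider $(ab,z)\in E$, where $ab$ has colour $i$ and the arc $z_i$ goes from $u$ to $v$.

- Obtain $x$ from $z$ by replacing $z_i$ with a uniformly random arc leaving $u$.
- Obtain $y$ from $z$ by replacing $z_i$ with a uniformly random arc leaving $v$.

The constraint $(ab,z)$ has colour $i$ and endpoints $(a,x)$ and $(b,y)$. It allows the labels $s,t\in\Sigma^K$ at these endpoints if
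$$(s_i,t_i)\in R_{z_i}\qquad\text{and}\qquad s_j=t_j\ \text{ for all }j\ne i. \tag{1}$$

In the *free experiment*, all $2m$ random choices are independent. Let $M$ be the event that, for every edge $ab$, both maps $z\mapsto x$ and $z\mapsto y$ are permutations of $A^K$. **The output $\Pi'$ is the free experiment conditioned on $M$.**

**Sampling.** Fix an edge $ab$ of colour $i$, the coordinates $z_j$ for $j\neq i$, and a vertex $w$ of $\Pi$ of degree $k$. The $k$ tuples $z$ with $z_i$ leaving $w$ choose $x$ from the same $k$ candidates. Likewise, the $k$ tuples with $z_i$ entering $w$ choose $y$ from the same $k$ candidates.

This partitions the $2m$ choices into groups, and $M$ says exactly that no group contains a repetition. So we sample $\Pi'$ by drawing a uniform bijection for each group. (With fair coins this can be done with negligible statistical error, always producing a bijection.) Since $k!/k^k\ge3^{-k}$,
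$$\Pr[M]\ge 9^{-m}. \tag{2}$$

**Degree and girth.** The graph $G$ of $\Pi'$ is a lift of $B$: each edge $ab$ becomes a perfect matching between $\{a\}\times A^K$ and $\{b\}\times A^K$. Hence $G$ is simple and $d$-regular. Paths and cycles of $G$ project to non-backtracking walks in $B$, and such a walk with fewer than $g$ edges is a path. Hence $G$ has girth at least $g$.

**Completeness.** Given an assignment $\tau$ of $\Pi$, label $(a,x)$ with the $\tau$-labels of the tails of $x_1,\dots,x_K$. A constraint $(ab,z)$ of colour $i$ is then satisfied exactly when $\tau$ satisfies $z_i$. This proves Theorem 1(a).

**Large components.** For $F\subseteq E$, call a component of $(V,F)$ *large* if it has at least $g$ vertices. In $\Pi'$, every component containing a cycle is large. For any choice of endpoints there are at most $n/g$ large components. So the number of ways to choose one symbol of $\Sigma$ for each large component is at most
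$$|\Sigma|^{n/g}\le2^n\le2^m. \tag{3}$$
Fix a default symbol $0\in\Sigma$.

## 3. One union bound

Say that a map $\varphi:V\to\Sigma$ *passes* the constraint $(ab,z)$, of colour $i$ and with endpoints $(a,x)$ and $(b,y)$, if
$$(\varphi(a,x),\varphi(b,y))\in R_{z_i}.$$
For $K=1$, passing is the same as satisfying.

> **Lemma 3.** Let $\gamma>0$ and suppose $\mathrm{val}(\Pi)\le\delta:=216^{-1/\gamma}$. For each $F\subseteq E$, let $L(F)$ be a list of at most $2^m$ maps $V\to\Sigma$, determined by the endpoints of the constraints in $F$. Then, with probability at least $1-2^{-m}$ over $\Pi'$, for every $F$ each $\varphi\in L(F)$ passes fewer than $\gamma m$ constraints outside $F$.

*Proof.* We work in the free experiment until the last step. Fix a map $\varphi$, and let $p_f$ be the probability that it passes the constraint $f$. We claim that
$$\sum_{f\in E}p_f\le\delta m. \tag{4}$$

Fix an edge $ab$ of colour $i$ and all coordinates other than $i$. For each vertex $w$ of $\Pi$, define random labels $\alpha(w)=\varphi(a,x)$ and $\beta(w)=\varphi(b,y)$, where $x_i$ and $y_i$ are independent uniform arcs leaving $w$. If $z_i$ goes from $u$ to $v$, then
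$$p_{(ab,z)}=\Pr[(\alpha(u),\beta(v))\in R_{z_i}].$$
Using $\alpha$ on the left side of $\Pi$ and $\beta$ on the right gives an assignment of $\Pi$. So these probabilities average at most $\delta$ over the left-to-right arcs. Exchanging the sides handles the other arcs. This proves (4).

Now fix $F$ and condition on the endpoints of its constraints. This fixes $L(F)$, while the other constraints remain independent with unchanged distributions. For $\varphi\in L(F)$, let $Z$ count the constraints outside $F$ that it passes. By (4),
$$\mathbb E\,[\delta^{-Z}]\le\prod_{f\notin F}(1+p_f/\delta)\le\exp(m)\le3^m .$$
Markov's inequality gives $\Pr[Z\ge\gamma m]\le3^m\delta^{\gamma m}=(3/216)^m$.

The union bound over $\varphi$ and then over $F$ costs a factor $4^m$. By (2), conditioning on $M$ costs at most a factor $9^m$. The failure probability is therefore at most $(4\cdot9\cdot3/216)^m=2^{-m}$. ∎

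## 4. Soundness for unique games

Let $\Pi$ be a unique game. Take $K=1$, $\gamma=\varepsilon$ and $\delta=216^{-1/\varepsilon}$, and suppose $\mathrm{val}(\Pi)\le\delta$.

Let $L(F)$ consist of the maps that satisfy every constraint of $F$ inside the large components of $(V,F)$ and equal $0$ outside those components. All constraints are bijections, so one label in each large component determines such a map. By (3), $|L(F)|\le2^m$. Assume that the conclusion of Lemma 3 holds.

Let $\sigma$ be any assignment of $\Pi'$. Let $H$ be the set of constraints it satisfies, and let $F$ be a spanning forest of $(V,H)$, with one tree for each component. Define $\varphi$ to equal $\sigma$ on the large components and $0$ elsewhere. Then $\varphi\in L(F)$.

Every edge of $H\setminus F$ closes a cycle. It therefore lies in a large component, so $\varphi$ passes it. Hence
$$|H|=|F|+|H\setminus F|\le n+\varepsilon m=(2/d+\varepsilon)\,m .$$
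This proves Theorem 1 for unique games and **completes the proof of Theorem A.** ∎

## 5. Removing the Unique Games Conjecture

For a general 2-CSP, the equalities in (1) play the role of the bijections: coordinate $i$ is copied along every satisfied edge whose colour is not $i$. We need components to remain large after one colour is deleted. The standard pruning of leaves and long degree-2 paths achieves this.

> **Lemma 4.** Let $\ell\ge1$, and let $H$ be an edge-coloured graph on $n$ vertices with girth greater than $2\ell$. Suppose no path with at most $2\ell$ edges repeats a colour. Then $H$ has a subgraph $C$, possibly empty, such that:
>
> 1. $C$ omits at most $(1+1/\ell)n$ edges of $H$;
> 2. for every colour $i$, after deleting the edges of colour $i$ from $C$, every component contains a cycle.

*Proof.* As long as possible, delete either a vertex of degree at most 1, or $\ell$ vertices of degree 2 that form a path. The first operation removes at most one edge and the second at most $\ell+1$. So the remaining graph $C$ satisfies property 1.

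The graph $C$ has minimum degree at least 2 and no path of $\ell$ vertices of degree 2. By the girth condition, none of its components is a cycle. Call vertices of degree at least 3 *branch vertices*. The edges of $C$ split into *threads*: paths of at most $\ell$ edges that join branch vertices and whose inner vertices have degree 2. Again by the girth condition, each thread has two distinct ends, and two threads with a common end form a path of at most $2\ell$ edges.

Fix a colour $i$. Of the three or more threads at a branch vertex, at most one contains colour $i$. So the threads avoiding colour $i$ form a subgraph of minimum degree at least 2 that contains every branch vertex. Each component of this subgraph contains a cycle.

Any other vertex of $C$ lies on a thread with exactly one edge of colour $i$. It therefore reaches one end of that thread without using colour $i$. This proves property 2. ∎

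**Proof of Theorem 1(b) in general.** Set
$$\ell=\lceil2/\varepsilon\rceil,\qquad K=d^{2\ell},\qquad \gamma=\frac{\varepsilon}{2K},\qquad \delta=216^{-1/\gamma}.$$
These depend only on $d$ and $\varepsilon$. Given $\Sigma$, choose $g>\max\{2\ell,\log_2|\Sigma|\}$ and then $B$.

An edge of $B$ shares a path of at most $2\ell$ edges with at most $2\sum_{j=1}^{2\ell-1}(d-1)^j<K$ other edges. We can therefore colour $B$ greedily with $K$ colours so that no such path repeats a colour. The lift $G$ has the same property, because its paths of at most $2\ell$ edges project to paths of $B$.

Let $L(F)$ consist of the maps $V\to\Sigma$ that are constant on each large component of $(V,F)$ and equal $0$ elsewhere. By (3), $|L(F)|\le2^m$. Suppose $\mathrm{val}(\Pi)\le\delta$, and assume that the conclusion of Lemma 3 holds.

Let $\sigma:V\to\Sigma^K$ be any assignment and $H$ the set of constraints it satisfies. Apply Lemma 4 to $(V,H)$ to obtain $C$. Fix a colour $i$, and let $F$ be the set of edges of $C$ of the other colours.

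By (1), the $i$-th coordinate $\sigma_i$ is constant on each component of $(V,F)$. So the map $\varphi$ that equals $\sigma_i$ on the large components and $0$ elsewhere belongs to $L(F)$. By property 2, every vertex of $C$ lies in a large component. Hence $\varphi$ passes every edge of $C$ of colour $i$. These edges lie outside $F$, so there are fewer than $\gamma m$ of them.

Summing over the colours and using property 1,
$$|H|\le(1+1/\ell)\,n+K\gamma m\le\Big(\frac2d+\frac\varepsilon2+\frac\varepsilon2\Big)m .$$
This proves Theorem 1. ∎

## 6. Two complements

### Claw-free graphs

A graph is *$k$-claw-free* if it has no induced $K_{1,k}$. The next statement contains the two remaining main results of [LM] (Theorems 3 and 4), without the UGC. The reduction is that of [FGLSS], as used in [DFRR] and [LM].

> **Corollary 5.** For $k\ge6$ and $1\le\rho<\lfloor k/2\rfloor/2$, Maximum Independent Set on $k$-claw-free graphs has no polynomial-time $\rho$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

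*Proof.* Take a 2-CSP of maximum degree $d=\lfloor k/2\rfloor$. Create a vertex for each constraint together with one of its allowed label pairs. Join two vertices if they give different labels to a common variable. An independent set of size $s$ yields an assignment satisfying at least $s$ constraints, and conversely.

The neighbours of a vertex come from at most $2d-1<k$ constraints, and the vertices of one constraint form a clique. So the graph is $k$-claw-free, and Corollary 2 applies. ∎

The leading constant $1/4$ is now known to be optimal [HM, HMWZC]. Those papers also prove the same asymptotic hardness for $k$-dimensional matching, which we do not address.

### The threshold is exactly d/2

A small variation on the forest algorithm of [LM] matches Corollary 2.

> **Proposition 6.** For $d\ge2$, degree-$d$ Max 2-CSP has a polynomial-time $d/2$-approximation.

*Proof.* The variable–constraint incidence graph is bipartite with maximum degree at most $d$. By König's edge-colouring theorem, it splits into $d$ matchings, which can be found in polynomial time. Let $P_j$ be the set of constraints covered by the $j$-th matching. Each constraint lies in exactly two of these sets. So some $P_j$ contains at least a $2/d$ fraction of the constraints satisfied by an optimal assignment.

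The constraints of $P_j$ are matched to distinct endpoints, so each component of $P_j$ has at most one cycle. Solve each component exactly by trying every label for one vertex of its cycle, if it has one, and using dynamic programming on the remaining forest. Return the best of the $d$ resulting assignments. ∎

## References

- **[AL]** A. Amit and N. Linial. Random graph coverings I: General theory and graph connectivity. *Combinatorica* 22, 2002.
- **[ALMSS]** S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998.
- **[AS]** S. Arora and S. Safra. Probabilistic checking of proofs: A new characterization of NP. *J. ACM* 45, 1998.
- **[Ch]** S. O. Chan. Approximation resistance from pairwise-independent subgroups. *J. ACM* 63, 2016.
- **[DFRR]** P. Dvořák, A. E. Feldmann, A. Rai and P. Rzążewski. Parameterized inapproximability of independent set in $H$-free graphs. *Algorithmica* 85, 2023.
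- **[DKR]** M. Dinitz, G. Kortsarz and R. Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. *ACM Trans. Algorithms* 12, 2016.
- **[ES]** P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle, Math.-Nat.* 12, 1963.
- **[FGLSS]** U. Feige, S. Goldwasser, L. Lovász, S. Safra and M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.
- **[HM]** M. Hajiaghayi and D. Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
- **[HMWZC]** M. Hu, J. Ma, J. Wu, A. Zhang and Y. Chen. Almost tight bound for weighted $k$-set packing. arXiv:2612.06893, 2026.
- **[Kh1]** S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.
- **[Kh2]** S. Khot. Hardness results for coloring 3-colorable 3-uniform hypergraphs. *FOCS*, 2002.
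- **[KKMO]** S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.* 37, 2007.
- **[La]** B. Laekhanukit. Parameters of two-prover-one-round game and the hardness of connectivity problems. *SODA*, 2014.
- **[LM]** E. Lee and P. Manurangsi. Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs. *ITCS*, 2024. arXiv:2309.04099.
- **[LW]** N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
- **[Mo]** E. Mossel. Gaussian bounds for noise correlation of functions. *Geom. Funct. Anal.* 19, 2010.
- **[MZ]** D. Minzer and K. Z. Zheng. Near optimal alphabet-soundness tradeoff PCPs. *STOC*, 2024. arXiv:2404.07441.
- **[OA]** OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
- **[Ra]** R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.
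- **[Tr]** L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC*, 2001.
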